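\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S_+}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\Lo}{\mathcal L_\rho}
\newcommand{\Up}{\mathcal U_\rho}
\newcommand{\one}{\mathbf 1}
\newcommand{\val}{\operatorname{val}}

\title{Short Proofs of the Distributionally Robust Bounds\\
for Extreme Value-at-Risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extreme Value-at-Risk of a regularly varying portfolio is determined by
an integral against a spectral measure. Yuen, Stoev and Cooley optimized
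this integral subject to $p$ extremal coefficient constraints. Using the
theory of linear semi-infinite programs, they showed that there is no duality
gap and that the optima are attained by measures with at most $p$ atoms. We
prove this theorem from first principles. One penalized maximization over
measures with $p$ atoms gives duality, attainment, reducibility and the bound
on the support together. We also give direct proofs, of a few lines each, for
their Tawn--Molchanov minimizer and their two closed-form bounds. The result
on the minimizer is obtained for arbitrary portfolio weights.
\end{abstract}

\section{Introduction}

The Value-at-Risk $\mathrm{VaR}_q(X)$ of a loss $X$ is its $q$-th quantile.
For a portfolio $S=w_1X_1+\dots+w_dX_d$ of heavy-tailed losses, the behavior
of this quantile as $q\uparrow1$ is summarized by the \emph{extreme VaR}
\[
 \mathcal X=\lim_{q\uparrow1}\frac{\mathrm{VaR}_q(S)}{\mathrm{VaR}_q(X_1)};
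\]
see \cite{BFG,ELW}. It depends on the whole tail dependence structure, which
is rarely known. Yuen, Stoev and Cooley \cite{YSC} characterized the smallest
and largest values of $\mathcal X$ that are compatible with a given list of
extremal coefficients.

Their main theorem \cite[Theorem 3.1]{YSC} asserts strong duality,
reducibility and the existence of optimizers with few atoms. It is deduced
from the duality and discretization theorems for linear semi-infinite programs
(LSIPs) in \cite{Sh}. One can also deduce it from the general theory of moment
problems. That route uses weak$^*$ compactness to show that the moment cone is
closed and a separation theorem to close the duality gap \cite{Ba,dKL}, and then
a theorem of Carath\'eodory or Richter--Rogosinski type to count atoms
\cite{Ri,Ro}. We know of no other proofs. The purpose of this paper is to
replace these tools with one short finite-dimensional argument, and to
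simplify the proofs of the four other theorems of \cite{YSC} as well.

\subsection{Notation and preliminaries}

Let $d\ge2$, $D=\{1,\dots,d\}$ and $\Sp=\{u\in\R_+^d:\sum_ju_j=1\}$. Measures
are finite non-negative Borel measures on $\Sp$, and $H(\varphi)$ stands for
$\int\varphi\,dH$. We write $\one_K$ for the indicator vector of
$K\subset D$, and $|r|$ for the Euclidean norm of a vector $r$.

\medskip
$\bullet$ \emph{The extreme VaR functional.} Fix $0<\xi\le1$ and weights
$w_j>0$, and put
\[
 f(y)=\big(w_1y_1^\xi+\dots+w_dy_d^\xi\big)^{1/\xi},\qquad y\in\R_+^d.
\]
For non-negative, regularly varying losses with tail exponent $1/\xi$ and
standardized margins, one has $\mathcal X=H(f)^\xi$, where the spectral
measure $H$ satisfies $H(u_j)=1$ for all $j$ \cite[Section 1.1]{YSC}. This
formula motivates the problems below and is not used in the proofs.

The function $f$ is continuous and positively homogeneous of degree one. It
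also satisfies the reverse Minkowski inequality
\begin{equation}\label{e:super}
 f(y+z)\ge f(y)+f(z),
\end{equation}
and hence is concave. Indeed, for $y,z\ne0$, the vector $(y+z)/(f(y)+f(z))$ is
a convex combination of $y/f(y)$ and $z/f(z)$, which both lie in the convex set
$\{v:\sum_jw_jv_j^\xi\ge1\}=\{f\ge1\}$.

\medskip
$\bullet$ \emph{Extremal coefficients.} The extremal coefficient of a
non-empty set $J\subset D$ is $H(\max_{j\in J}u_j)$. Given a family $\J$ of $p$
such sets, let
\[
 a(y)=\Big(\max_{j\in J}y_j\Big)_{J\in\J}\in\R^p .
\]
Prescribing the coefficients of the sets in $\J$ means requiring $H(a)=c$ for
a given $c=(c_J)_{J\in\J}$.

\subsection{Summary of contributions and their sources}

$\bullet$ \emph{Duality and finite support from one estimate.} We maximize
the objective, less a quadratic penalty for violating the constraints, over
measures with $p$ atoms. An extra atom cannot help, and this fact by itself
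produces a feasible point of the LSIP. The resulting inequality
\eqref{e:key} gives the main theorem. The proof uses only linear dependence,
compactness in Euclidean space and the derivative of a quadratic polynomial.

The individual devices are classical. Multipliers were extracted from
penalties by Beltrami \cite{Be} and McShane \cite{Mc}. Differentiating towards
a point mass is standard in optimal design \cite{Wy}. Lemma \ref{l:ex} is the
pivot step familiar from the simplex method and from the proof of
Carath\'eodory's theorem. Our contribution is to combine them so that no
general theorem is needed.

\medskip
$\bullet$ \emph{The Tawn--Molchanov minimizer.} Cutting each vector into its
level sets preserves all extremal coefficients and cannot increase the
objective. This proves \cite[Theorem 3.4]{YSC} without the binomial identities,
M\"obius inversion, Karush--Kuhn--Tucker conditions and strong duality used
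there, and without assuming equal weights.

The decomposition is the one behind the Choquet integral, and its connection
with Tawn--Molchanov models is known \cite{ST,SS,MS}. In particular, the masses
$\beta_K$ in our proof appear in \cite[Section 2.2.3]{CS}; see also \cite{JNS}.
The pointwise inequality \eqref{e:layer} occurs, for equal weights, as one step
in the verification of a certificate in \cite[Lemma B.3]{YSC}. We observe that
integrating it makes the certificate unnecessary.

\medskip
$\bullet$ \emph{Closed forms.} Both formulae follow directly from convexity.
The extremal measures, and the chord used for the lower bound, are those of
\cite{YSC}.

\medskip
Section \ref{s:lsip} sets up the programs and proves the exchange lemma.
Section \ref{s:main} states all five theorems and proves the two on finite
support. Section \ref{s:app} gives two consequences. The remaining three proofs
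are in the Appendix.

\section{The semi-infinite programs}\label{s:lsip}

\subsection{Problem formulation}

The problems of interest are
\[
 (\Lo)\quad\inf\{H(f):H(a)=c\},\qquad\qquad
 (\Up)\quad\sup\{H(f):H(a)=c\}.
\]
We write $\val(\cdot)$ for an optimal value, and assume the following
throughout.

\begin{assumption}\label{a:main}
The family $\J$ contains all singletons, $c_{\{j\}}=1$ for all $j$, and some
measure satisfies $H(a)=c$.
\end{assumption}

The last condition says that the prescribed coefficients are consistent. It is
implicit in \cite{YSC}, since otherwise there is nothing to optimize over. The
additional richness condition on $\J$ in \cite[Assumption 2.2]{YSC} is not
needed.

Let $e\in\R^p$ have entry $1$ at the singletons and $0$ elsewhere. Then
\begin{equation}\label{e:e}
 e^\top a(u)=1\quad(u\in\Sp),\qquad e^\top c=d .
\end{equation}
In particular, every feasible measure has mass $d$.

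\subsection{Weak duality and an exchange lemma}

For a continuous function $g:\Sp\to\R$, consider the pair
\begin{align*}
 (P_g)\qquad&\inf\{c^\top x:\ x\in\R^p,\ x^\top a(u)\ge g(u)
   \text{ for all }u\in\Sp\},\\
 (D_g)\qquad&\sup\{H(g):\ H(a)=c\}.
\end{align*}
Here $(D_g)$ is the Lagrangian dual of the LSIP $(P_g)$, because
$\inf_x\{c^\top x+H(g-x^\top a)\}$ equals $H(g)$ when $H(a)=c$, and $-\infty$
otherwise. Problem $(\Up)$ is $(D_f)$, and $(\Lo)$ is $(D_{-f})$ with the sign
of the objective reversed. The primal programs $(\Up')$ and $(\Lo')$ of
\cite{YSC} are $(P_f)$ and $(P_{-f})$.

If $H(a)=c$ and $x^\top a\ge g$ on the support of $H$, then
\begin{equation}\label{e:weak}
 H(g)\le H(x^\top a)=c^\top x .
\end{equation}
Hence $\val(D_g)\le\val(P_g)$.

Let $\M_k$ be the set of measures of mass $d$ supported on at most $k$ points.

\begin{lem}[exchange]\label{l:ex}
For each $H\in\M_{p+1}$ there is $H'\in\M_p$ with $H'(a)=H(a)$ and
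$H'(g)\ge H(g)$.
\end{lem}

\begin{proof}
We may suppose that $H=\sum_{k=0}^ph_k\delta_{u_k}$ with all $h_k>0$. The $p+1$
vectors $a(u_k)\in\R^p$ satisfy a non-trivial relation
$\sum_k\lambda_ka(u_k)=0$. Choose its sign so that
$\sum_k\lambda_kg(u_k)\ge0$. Multiplying the relation by $e^\top$ gives
$\sum_k\lambda_k=0$, so some $\lambda_k$ is negative. Take
$H'=\sum_k(h_k+t\lambda_k)\delta_{u_k}$, with the first $t>0$ at which a
weight vanishes.
\end{proof}

\section{Main results}\label{s:main}

\subsection{Finitely supported optimizers}

The cases $g=f$ and $g=-f$ of the following statement are the main theorem of
\cite{YSC}. Its six parts are numbered as they are there.

\begin{thm}[{\cite[Theorem 3.1]{YSC}}]\label{t:main}
Let $g$ be continuous on $\Sp$. The LSIP $(P_g)$ and its dual $(D_g)$ have the
following properties.
\begin{enumerate}
\item[\rm(i)] The index set $\Sp$ is compact and the functions $a,g$ are
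continuous.
\item[\rm(ii)] Slater's condition holds: some $x$ satisfies $x^\top a>g$ on
$\Sp$.
\item[\rm(iii)] Both optimal values are finite.
\item[\rm(iv)] Strong duality holds: $\val(P_g)=\val(D_g)$, and $(D_g)$ has a
solution.
\item[\rm(v)] $(P_g)$ is reducible: its value is unchanged if only a suitable
set of at most $p$ constraints is kept.
\item[\rm(vi)] Some solution of $(D_g)$ is supported on at most $p=|\J|$
points.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is clear. Let $M=\max_{\Sp}|g|$. By \eqref{e:e}, the vector $(M+1)e$
proves (ii). With Assumption \ref{a:main} and \eqref{e:weak}, this gives
$-dM\le\val(D_g)\le\val(P_g)\le d(M+1)$, which is (iii).

We prove (iv) and (vi) together. Writing the members of $\M_p$ as
$\sum_{k=1}^ph_k\delta_{u_k}$ parametrizes $\M_p$ by a compact subset of
Euclidean space, on which $H(g)$ and $H(a)$ are continuous. So for each $n\ge1$
some $H_n\in\M_p$ maximizes
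\[
 \Phi_n(H)=H(g)-\frac n2\,|H(a)-c|^2
\]
over $\M_p$. By Lemma \ref{l:ex}, it also maximizes $\Phi_n$ over $\M_{p+1}$.
Put $r_n=H_n(a)-c$.

For any $u\in\Sp$, the measures $(1-t)H_n+td\cdot\delta_u$, $0\le t\le1$,
belong to $\M_{p+1}$. The derivative of $\Phi_n$ along this segment at $t=0$ is
therefore non-positive:
\[
 d\cdot g(u)-H_n(g)-n\,r_n^\top\big(d\cdot a(u)-H_n(a)\big)\le0 .
\]
Since $e^\top a(u)=1$, this says exactly that
\[
 x_n=n\,r_n+\frac{H_n(g)-n\,r_n^\top H_n(a)}{d}\;e
\]
is feasible for $(P_g)$. Since $e^\top c=d$, we obtain
\begin{equation}\label{e:key}
 \val(P_g)\le c^\top x_n=H_n(g)-n|r_n|^2 .
\end{equation}
As $H_n(g)\le dM$ and $\val(P_g)$ is finite, \eqref{e:key} forces $r_n\to0$.
Along a subsequence the atoms and weights of $H_n$ converge. The limit
$H^*\in\M_p$ satisfies $H^*(a)=c$ and, by \eqref{e:key},
$H^*(g)\ge\val(P_g)$. By weak duality, $H^*(g)=\val(D_g)=\val(P_g)$.

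For (v), keep only the constraints indexed by the support of $H^*$. Dropping
constraints cannot raise the infimum, and by \eqref{e:weak} the new infimum is
at least $H^*(g)=\val(P_g)$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.2]{YSC}}]\label{t:matrix}
Let $\mathcal A_c$ consist of the non-negative $d\times p$ matrices whose
columns $y_1,\dots,y_p$ satisfy $\sum_ka(y_k)=c$. Then $\val(\Lo)$ and
$\val(\Up)$ are the minimum and the maximum of $\sum_kf(y_k)$ over
$\mathcal A_c$.
\end{thm}

\begin{proof}
To a finite list of vectors $y_k\in\R_+^d$ attach the measure
\begin{equation}\label{e:list}
 H=\sum_{k:\,y_k\ne0}\|y_k\|_1\,\delta_{y_k/\|y_k\|_1}.
\end{equation}
By homogeneity, $H(a)=\sum_ka(y_k)$ and $H(f)=\sum_kf(y_k)$. Lists of length
$p$ give precisely the measures supported on at most $p$ points, so Theorem
\ref{t:main}(vi) applies.
\end{proof}

\subsection{The Tawn--Molchanov minimizer and balanced portfolios}

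The next three results are proved in the Appendix, independently of Theorem
\ref{t:main}. Below, $K$ ranges over the non-empty subsets of $D$, and
$w(K)=\sum_{j\in K}w_j$.

\begin{thm}[Tawn--Molchanov minimizer]\label{t:TM}
For arbitrary positive weights,
\begin{equation}\label{e:LP}
 \val(\Lo)=\min\Big\{\sum_Kw(K)^{1/\xi}\beta_K:\ \beta\ge0,\
 \sum_{K:\,K\cap J\ne\emptyset}\beta_K=c_J\text{ for all }J\in\J\Big\}.
\end{equation}
If $\beta$ is optimal, then $\sum_K|K|\beta_K\,\delta_{\one_K/|K|}$ solves
$(\Lo)$.
\end{thm}

For \emph{balanced} portfolios, meaning $w_1=\dots=w_d=1$, this is
\cite[Theorem 3.4]{YSC}.

\medskip
\noindent\textbf{Closed forms.} In the two theorems below the portfolio is
balanced, $\J$ consists of the singletons and $D$, and
$c_D=\vartheta\in[1,d]$.

\begin{thm}[lower bound, {\cite[Theorem 3.7]{YSC}}]\label{t:low}
If $k\in\{1,\dots,d-1\}$ and $d/(k+1)\le\vartheta\le d/k$, then
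\begin{equation}\label{e:low}
 \val(\Lo)=\big((k+1)\vartheta-d\big)\,k^{1/\xi}
  +(d-k\vartheta)\,(k+1)^{1/\xi}.
\end{equation}
\end{thm}

This is the linear interpolation of the values $d\,k^{1/\xi-1}$ at the points
$\vartheta=d/k$, which is how it is written in \cite{YSC}.

\begin{thm}[upper bound, {\cite[Theorem 3.8]{YSC}}]\label{t:up}
We have
\[
 \val(\Up)=\big(\vartheta^\xi+(d-1)^{1-\xi}(d-\vartheta)^\xi\big)^{1/\xi}
 =\max\big\{d\cdot f(u):\ u\in\Sp,\ \max_ju_j=\vartheta/d\big\}.
\]
\end{thm}

\section{Applications}\label{s:app}

\subsection{A convex program for the upper bound}

The discussion after \cite[Theorem 3.2]{YSC} treats $\mathcal A_c$ as a convex
set, which it need not be. For $d=2$ and $c_D=2$, it contains the matrices with
columns $(\one_{\{1\}},\one_{\{2\}},0)$ and $(\one_{\{2\}},\one_{\{1\}},0)$, but
not their average. A convex formulation is nevertheless available. For a
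permutation $\pi$ of $D$, let
$C_\pi=\{y:y_{\pi(1)}\ge\dots\ge y_{\pi(d)}\ge0\}$. The map $a$ is linear on
each of these cones, so the following program has a concave objective and
linear constraints.

\begin{prop}
$\val(\Up)=\max\big\{\sum_\pi f(y_\pi):\ y_\pi\in C_\pi,\
\sum_\pi a(y_\pi)=c\big\}$.
\end{prop}

\begin{proof}
By \eqref{e:list}, every feasible family gives a feasible measure with the
same value. Conversely, take a maximizing matrix in Theorem \ref{t:matrix}.
Assign each column to one cone containing it, and let $y_\pi$ be the sum of the
columns assigned to $C_\pi$. The constraints are preserved, and by
\eqref{e:super} the objective does not decrease.
\end{proof}

This program has $d\cdot d!$ variables, and we make no claim that $(\Up)$ can
be solved in polynomial time.

\subsection{Unbalanced portfolios}

An analogue of \eqref{e:low} for unequal weights is asked for in
\cite[Section 5]{YSC}. Theorem \ref{t:TM} shows an obstacle. Keep the
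constraints of Theorem \ref{t:low}, and take $\xi=1/2$, $\vartheta=2$ and
positive integer weights. A feasible $\beta$ is then twice the law of a random
set $K$ that contains each $j$ with probability $1/2$. Its value is
\[
 2\,\mathbb E\big[w(K)^2\big]=\tfrac12\,w(D)^2+2\operatorname{Var}w(K).
\]
Zero variance requires a set $K_0$ with $w(K_0)=w(D)/2$. Given such a set,
$\beta_{K_0}=\beta_{D\setminus K_0}=1$ achieves it. Deciding whether
$\val(\Lo)=w(D)^2/2$ is thus the NP-complete \textsc{Partition} problem
\cite{Ka}. Similar hardness results are known for joint mixability \cite{Ha}.

\section{Summary and discussion}

All five theorems of \cite[Section 3]{YSC} have been proved without appeal to
optimization theory. The main theorem rests on Lemma \ref{l:ex} and inequality
\eqref{e:key}. Only measures with at most $p+1$ atoms are ever varied, and
general measures enter solely through the weak duality bound \eqref{e:weak}.
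This is why no compactness of a space of general measures, and no theorem
replacing a general measure by a discrete one, is required. The shape of $f$
matters only for the explicit solutions, where it enters through concavity and
homogeneity and, in the balanced case, symmetry.

\appendix
\section{Proofs}

\subsection{The Tawn--Molchanov minimizer}

\begin{proof}[Proof of Theorem \ref{t:TM}]
For $u\in\Sp$, let $\ell_K(u)$ be the length of the set of $t>0$ for which
$\{j:u_j>t\}=K$. Explicitly,
$\ell_K(u)=(\min_{j\in K}u_j-\max_{j\notin K}u_j)_+$, with $\max\emptyset=0$.
The level set $\{j:u_j>t\}$ meets $J$ exactly when $t<\max_{j\in J}u_j$, so
\begin{equation}\label{e:max}
 \max_{j\in J}u_j=\sum_{K:\,K\cap J\ne\emptyset}\ell_K(u)
 \qquad(\emptyset\ne J\subset D).
\end{equation}
Taking $J$ to be a singleton shows that $u=\sum_K\ell_K(u)\one_K$. Hence, by
\eqref{e:super},
\begin{equation}\label{e:layer}
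 f(u)\ge\sum_K\ell_K(u)f(\one_K)=\sum_Kw(K)^{1/\xi}\ell_K(u).
\end{equation}
Integrate \eqref{e:max} and \eqref{e:layer} against a feasible $H$. This shows
that $\beta_K=H(\ell_K)$ is feasible in \eqref{e:LP}, with value at most
$H(f)$. Conversely, if $\beta$ is feasible, then
$\sum_K|K|\beta_K\delta_{\one_K/|K|}$ is a feasible measure with the same
value. The minimum in \eqref{e:LP} is attained because the singleton
constraints give $0\le\beta_K\le1$.
\end{proof}

\subsection{The closed forms}

\begin{proof}[Proof of Theorem \ref{t:low}]
A feasible $\beta$ in \eqref{e:LP} has $\sum_K\beta_K=\vartheta$ and, on adding
the singleton constraints, $\sum_K|K|\beta_K=d$. Since $t^{1/\xi}$ is convex
and no integer lies strictly between $k$ and $k+1$,
\[
 |K|^{1/\xi}\ge(k+1-|K|)\,k^{1/\xi}+(|K|-k)\,(k+1)^{1/\xi},
\]
with equality when $|K|\in\{k,k+1\}$. Multiplying by $\beta_K$ and summing
gives ``$\ge$'' in \eqref{e:low}. For equality, spread the mass
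$(k+1)\vartheta-d$ evenly over the sets of size $k$, and the mass
$d-k\vartheta$ evenly over those of size $k+1$. Then $\sum_K\beta_K=\vartheta$
and $\sum_K|K|\beta_K=d$, so by symmetry $\sum_{K\ni j}\beta_K=1$ for each $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:up}]
For $u\in\Sp$ with largest coordinate $m$, put
$\tilde u=(m,\frac{1-m}{d-1},\dots,\frac{1-m}{d-1})$. Concavity of $t^\xi$
gives $f(u)\le f(\tilde u)$. For every feasible $H$,
\[
 \int\tilde u\,H(du)=y:=\Big(\vartheta,\frac{d-\vartheta}{d-1},\dots,
 \frac{d-\vartheta}{d-1}\Big).
\]
As $f$ is concave and homogeneous, Jensen's inequality for the probability
measure $H/d$ yields
\[
 H(f)\le\int f(\tilde u)\,H(du)\le f(y)
 =\big(\vartheta^\xi+(d-1)^{1-\xi}(d-\vartheta)^\xi\big)^{1/\xi}.
\]
Equality holds for the sum of unit masses at the $d$ cyclic shifts of $y/d$.
This measure is feasible, since the coordinates of $y$ add up to $d$ and the
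largest is $\vartheta$. Finally, if $\max_ju_j=\vartheta/d$, then
$\tilde u=y/d$. So $d\cdot f(u)\le f(y)$, with equality at $u=y/d$.
\end{proof}

\end{document}
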